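\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SP}{SP}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cSet}{\mathsf{cSet}}
\newcommand{\cSpc}{\mathsf{cSpc}}
\newcommand{\Spc}{\mathsf{Spc}}
\newcommand{\Cat}{\mathsf{Cat}_\infty}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\NN}{\mathbb{N}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
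\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{examples}[thm]{Examples}

\title{Strict commutativity in symmetric cubical sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the homotopy theory of strictly commutative monoids for the geometric product of cubical sets with symmetries and without diagonals. They carry a model structure which presents a full subcategory of the $\infty$-category of symmetric monoidal $\infty$-categories, consisting of those in which each object separately admits a strict structure. In particular, commutative monoids with one vertex model all $E_\infty$-spaces for the cubical Joyal weak equivalences, and all connective spectra for the Grothendieck weak equivalences. The infinite symmetric product of a one-vertex cubical set $X$ is $\Omega^\infty\Sigma^\infty X$. The same method rectifies connected algebras over every operad in sets.
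\end{abstract}

\maketitle

\section{Introduction}

Cubical sets provide models for spaces \cite{Cis06} and for $(\infty,1)$-categories \cite{DKLS,Doh22}. Their natural monoidal structure is the \emph{geometric product} $\otimes$, under which the dimensions of cubes add. This product is symmetric when the cube category contains the permutations of coordinates. Doherty \cite{Doh24} constructed cubical Joyal model structures on such symmetric cubical sets in the presence of a connection. He also showed that, on cubical sets with connections, the geometric and cartesian products are weakly equivalent.

A symmetric product allows one to speak of commutative monoids, and this paper determines what they model. For the cartesian product of spaces, strict commutativity is very restrictive: a connected commutative monoid is a product of Eilenberg--Mac Lane spaces, and the free commutative monoid on a connected pointed space computes its homology \cite{DT}. The comparison of the two products suggests that cubical sets should behave in the same way. They do not. For the geometric product, the only obstruction to strict commutativity lies in dimension zero.

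In this introduction, \emph{symmetric cubical sets} are presheaves on a cube category with symmetries, without diagonals, and with any choice of connections. Reversals are allowed in statements about spaces. Call an object $c$ of a symmetric monoidal $\infty$-category $\C$ \emph{strict} if some symmetric monoidal functor from the discrete monoid $\NN$ to $\C$ sends $1$ to $c$.

\begin{thm*}[cf.\ Theorems \ref{rectification} and \ref{model}]
Commutative monoids in symmetric cubical sets carry a left proper combinatorial model structure whose weak equivalences are the underlying cubical Joyal weak equivalences. It presents the full subcategory of symmetric monoidal $\infty$-categories in which every object is strict. With the Grothendieck weak equivalences, one obtains the full subcategory of $E_\infty$-spaces in which every point is strict.
\end{thm*}

No compatibility between the strict structures on different objects is required. Since the subcategory is full, all coherent functors and all homotopies between them are recovered from strict homomorphisms. The unit object is always strict, so after one delooping there is no obstruction at all.

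\begin{thm*}[cf.\ Corollary \ref{spectra}]
Commutative monoids in symmetric cubical sets with exactly one vertex model all $E_\infty$-spaces for the cubical Joyal weak equivalences, and all connective spectra for the Grothendieck weak equivalences.
\end{thm*}

Correspondingly, stable homotopy replaces homology in the Dold--Thom theorem.

\begin{thm*}[cf.\ Theorem \ref{dold-thom}]
If $X$ is a symmetric cubical set with one vertex, then its infinite symmetric product $\SP(X)$ has the homotopy type of $\Omega^\infty\Sigma^\infty X$.
\end{thm*}

The one-vertex result holds for arbitrary operads, with no freeness assumption on the actions of the symmetric groups.

\begin{thm*}[cf.\ Theorem \ref{rectification}]
Let $O$ be an operad in sets. Strict $O$-algebras in symmetric cubical sets with vertex set $O(0)$ model all coherent $O$-algebras in $\infty$-categories, or in spaces, onto which $O(0)$ maps essentially surjectively.
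\end{thm*}

The absence of diagonals is necessary (Proposition \ref{diagonals}), and it also explains the results. Without diagonals, the factors of a cube of $X^{\otimes n}$ must depend on disjoint sets of coordinates. Non-constant factors are therefore distinct, and the symmetric group permutes them freely. It follows that attaching cells of positive dimension to a strict algebra gives the same result as attaching them homotopy coherently.

\subsection*{Related work}

Symmetric cubical sets have been studied as a symmetric monoidal model for spaces by Isaacson \cite{Isa} and Arakawa \cite{Ara}, with enrichment of model categories as the main application. The description of the geometric product by disjoint supports comes from the theory of nominal sets; see Pitts \cite{Pit} for the cube category generated by faces, projections and symmetries.

The closest earlier results are the strictly commutative models of Sagave--Schlichtkrull \cite{SS12} for $E_\infty$-spaces and of Kodjabachev--Sagave \cite{KS} for $E_\infty$ quasicategories, together with their variants in \cite{SS21,Len}. These enlarge the ambient category by adding an action of injections, and they model all $E_\infty$ objects without delooping. Here the ambient category is just that of cubical sets with its usual weak equivalences, and the injections are supplied by the projections and symmetries of the cubes. The idea that positivity makes symmetric groups act freely is taken from those papers and from symmetric spectra \cite{MMSS}; it also appears for symmetric sequences in \cite{Ric}. The general results on commutative monoids and operadic algebras in \cite{Whi,PS} concern transferred model structures, and ours is not transferred (Remark \ref{not-transferred}). Our use of the word ``strict'' follows its use for Picard spectra, as in \cite{Car}.

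\subsection*{Organization of the paper}

Section \ref{sec-background} fixes notation and relates our weak equivalences to those of \cite{Doh24}. Section \ref{sec-supports} describes the geometric product in terms of supports. Section \ref{sec-realization} gives a lifting criterion for weak equivalences. Section \ref{sec-rectification} combines these to prove the rectification theorem. Section \ref{sec-monoids} constructs the model structures and derives the consequences for commutative monoids.

\section{Background}\label{sec-background}

\subsection{Categories of cubical sets}

We use the notation of \cite[\S2]{Doh24}. For $A\subseteq\{\wedge,\vee,\Sigma,\rho,\delta\}$, the category $\Box_A$ has as objects the sets $\{0,1\}^n$. Its maps are generated by faces, which insert a constant coordinate, by projections, which delete a coordinate, and by the following maps according to the symbols in $A$: connections ($\wedge,\vee$), which replace two adjacent coordinates by their minimum or maximum; transpositions of coordinates ($\Sigma$); reversals of a coordinate ($\rho$); and diagonals ($\delta$), which repeat a coordinate.

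Except in Proposition \ref{diagonals}, we assume that
\[
\Sigma\in A,\qquad \delta\notin A,
\]
and we write $\Box$ for $\Box_A$ and $\cSet$ for its category of presheaves of sets. Passing to an equivalent category, we allow an object $\Box^S=\{0,1\}^S$ for every finite set $S$, and write $X(S)$ for the value of a presheaf on it. The category $\Box$ is symmetric monoidal, with $\Box^S\otimes\Box^{S'}=\Box^{S\sqcup S'}$. Its unit $\Box^0$ is terminal. The geometric product on $\cSet$ is the Day convolution of this product.

For $U\subseteq S$, let $\pi_U\colon\Box^S\to\Box^U$ be the projection, and let $\iota_U$ be the section which fills the other coordinates with $0$. For a function $f$ on $\{0,1\}^S$, let $\dep f\subseteq S$ be the set of coordinates on which $f$ depends.

\begin{lem}\label{disjoint}
A function $(f,g)\colon\Box^S\to\Box^P\otimes\Box^Q$ belongs to $\Box$ if and only if $f$ and $g$ belong to $\Box$ and $\dep f\cap\dep g=\varnothing$.
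\end{lem}

\begin{proof}
For each generator of $\Box$, no input coordinate affects two different output coordinates. This property is preserved by composition. As $f$ and $g$ are composites of $(f,g)$ with projections, the conditions are necessary. Conversely, with $U=\dep f$ and $V=\dep g$, we have $(f,g)=(f\iota_U\otimes g\iota_V)\pi_{U\sqcup V}$.
\end{proof}

The \emph{vertices} of $X$ are the elements of $X(\varnothing)$, and a cube is \emph{constant} if it is a degeneracy of a vertex. Call a monomorphism \emph{wide} if it is bijective on vertices. Let $I_+$ be a set of representatives for the wide monomorphisms whose codomain is a quotient of a representable, and let $I=I_+\cup\{\varnothing\to\Box^0\}$.

\begin{lem}\label{cells}
Every wide monomorphism is a transfinite composite of pushouts of maps in $I_+$. Every monomorphism is a transfinite composite of pushouts of maps in $I$.
\end{lem}

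\begin{proof}
Given $X\subseteq Y$, first adjoin the missing vertices. Then adjoin the images $L$ of the cubes of $Y$ one at a time. Each step $X'\subseteq X'\cup L$ is a pushout of the wide inclusion $X'\cap L\subseteq L$.
\end{proof}

\subsection{Cubical spaces and algebras}

Write $\Spc$ and $\Cat$ for the $\infty$-categories of spaces and of small $\infty$-categories, with their cartesian products. Let $\cSpc$ be the $\infty$-category of presheaves of spaces on $\Box$. We regard $\cSet$ as its full subcategory of \emph{discrete} objects. The inclusion preserves limits, coproducts, filtered colimits, and pushouts along monomorphisms.

We give $\cSpc$ the Day convolution product. Any symmetric monoidal functor from $\Box$ to a presentably symmetric monoidal $\infty$-category extends uniquely to a symmetric monoidal left adjoint on $\cSpc$ \cite[\S4.8.1]{HA}. One such extension is the levelwise functor $\pi_0\colon\cSpc\to\cSet$.

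An \emph{operad} means a one-coloured symmetric operad in sets, regarded as an $\infty$-operad when necessary. We use the following standard facts about algebras over an operad $O$ in a presentably symmetric monoidal $\infty$-category $\mathcal V$.
\begin{enumerate}
\item[(A1)] The $\infty$-category $\Alg_O(\mathcal V)$ is presentable. The forgetful functor to $\mathcal V$ is conservative, preserves filtered colimits, and has a left adjoint
\[
\F X=\coprod_{n\ge0}\bigl(O(n)\times X^{\otimes n}\bigr)_{h\Sigma_n}
\]
\cite[\S\S3.1.3, 3.2.2, 3.2.3]{HA}.
\item[(A2)] The right adjoint of a symmetric monoidal left adjoint is lax symmetric monoidal. The two functors induce an adjunction on $O$-algebras, computed on underlying objects \cite[\S7.3.2]{HA}. In particular, the left adjoint commutes with $\F$.
\item[(A3)] Finite coproducts in $\CAlg(\mathcal V)$ are tensor products \cite[Prop.~3.2.4.7]{HA}.
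\end{enumerate}

\subsection{Weak equivalences}

We treat two homotopy theories together. Let $\T$ be either $\Cat$, in which case we assume $\rho\notin A$, or $\Spc$. Send $\Box^S$ to the poset $[1]^S$ in the first case, and to a point in the second. This extends to a symmetric monoidal left adjoint
\[
|-|\colon\cSpc\longrightarrow\T,
\]
called \emph{realization}. Its right adjoint is given by $(N\C)(S)=\Map(|\Box^S|,\C)$. We regard spaces as $\infty$-groupoids, so that we may speak of objects and essential surjectivity in both cases.

\begin{Def}
A map in $\cSpc$ is a \emph{weak equivalence} if its realization is an equivalence. We call these the \emph{cubical Joyal} weak equivalences when $\T=\Cat$, and the \emph{Grothendieck} weak equivalences when $\T=\Spc$. A map of algebras is a weak equivalence if its underlying map is one.
\end{Def}

For $\T=\Spc$ and $X\in\cSet$, the space $|X|$ is the classifying space of the category of cubes of $X$. The Grothendieck weak equivalences are thus the usual ones from the theory of test categories \cite{Cis06}. The next proposition justifies the other name. It is not needed for the rectification theorem.

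\begin{prop}\label{agreement}
If $A$ contains a connection, the weak equivalences of $\cSet$ just defined are those of the induced cubical Joyal and Grothendieck model structures of \cite[Thm.~4.7]{Doh24}.
\end{prop}

\begin{proof}
Those weak equivalences are created by restriction along $i\colon\Box_\varnothing\to\Box$. The weak equivalences of $\cSet_\varnothing$ are in turn created by the triangulation functor $T$ to simplicial sets, with the Joyal or Kan--Quillen model structure \cite[Rmk.~4.14]{Doh24}.

Define realization $|-|_\varnothing$ for $\Box_\varnothing$ as above. The natural map $|Y|_\varnothing\to TY$ in $\T$ is an equivalence when $Y$ is a cube. Both sides preserve coproducts, pushouts along monomorphisms, and sequential unions. By induction on skeleta, it is an equivalence for all $Y\in\cSet_\varnothing$.

For $X\in\cSpc$, the counit of left Kan extension and restriction along $i$ gives a natural map $|i^*X|_\varnothing\to|X|$. Both sides preserve colimits. The map is an equivalence for $X=\Box^n$, since the unit $\Box^n_\varnothing\to i^*\Box^n$ is a weak equivalence \cite[Prop.~4.1]{Doh24}. It is therefore always an equivalence.
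\end{proof}

\begin{lem}\label{objects}
Every object of $|X|$ is equivalent to the image of a vertex of $X$.
\end{lem}

\begin{proof}
The colimit cocone defining $|X|$ factors through the full subcategory on these objects. The inclusion of that subcategory therefore has a section.
\end{proof}

\section{Supports and the geometric product}\label{sec-supports}

Our aim in this section is to show that certain homotopy colimits of cubical sets are discrete. Discreteness can be checked after forgetting the faces, connections and reversals, and doing so makes every monomorphism split.

\subsection{Restriction to injections}

Let $\I$ be the category of finite sets and injections. Restriction of coordinates defines a symmetric monoidal functor $\I^\op\to\Box$, and hence a restriction functor
\[
u\colon\cSpc\longrightarrow\Spc^{\I}.
\]
It preserves colimits and detects discreteness. We give $\Spc^\I$ the Day convolution product, whose unit is terminal.

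\begin{Def}
A functor $C\colon\I\to\mathsf{Set}$ is \emph{nominal} if it sends all maps to injections, and if for each $x\in C(S)$ there is a least subset $U\subseteq S$ such that $x$ comes from $C(U)$. This subset is the \emph{support} $\supp x$. We call $C$ \emph{positive} if also $C(\varnothing)=\varnothing$, that is, if all supports are non-empty.
\end{Def}

Coproducts and summands of nominal functors are nominal.

\begin{lem}\label{split}
If $L\in\cSet$, then $uL$ is nominal. If $K\to L$ is a wide monomorphism, then $uL=uK\sqcup C$ with $C$ positive.
\end{lem}

\begin{proof}
Projections act injectively because they have sections. Put $e_U=\iota_U\pi_U$. A cube $x\in L(S)$ comes from $L(U)$ exactly when $xe_U=x$. Since $e_Ue_V=e_{U\cap V}$, there is a least such $U$.

If $x\pi_U$ lies in $K$, so does $x=x\pi_U\iota_U$. The levelwise complement $C$ of $K$ is therefore a subfunctor of $uL$. It has no vertices.
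\end{proof}

The support of a cube $f$ of a representable is $\dep f$.

\begin{lem}\label{nominal-product}
If $C_1,\dots,C_n$ are nominal, then their product $C_1\otimes\dots\otimes C_n$ in $\Spc^\I$ is discrete and nominal. The projections identify it with the subfunctor of $C_1\times\dots\times C_n$ consisting of tuples with pairwise disjoint supports.
\end{lem}

\begin{proof}
The formula for Day convolution gives
\[
(C_1\otimes C_2)(S)=\colim_{(U,V)}C_1(U)\times C_2(V),
\]
where $(U,V)$ ranges over the poset of pairs of disjoint subsets of $S$. This colimit in $\Spc$ is the classifying space of the category of elements of the diagram. That category is a disjoint union of posets, one for each pair $(x,y)\in C_1(S)\times C_2(S)$ with disjoint supports. The poset for $(x,y)$ has least element $(\supp x,\supp y)$, so it is contractible. The pair $(x,y)$ has support $\supp x\cup\supp y$, and the general case follows by induction.
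\end{proof}

\begin{prop}\label{u-monoidal}
The functor $u$ is symmetric monoidal. The subcategory $\cSet\subseteq\cSpc$ is closed under Day convolution, which restricts to the geometric product. For $X,Y\in\cSet$, the cubical set $X\otimes Y$ is the subobject of $X\times Y$ consisting of pairs with disjoint supports.
\end{prop}

\begin{proof}
The left adjoint of $u$ is symmetric monoidal, so $u$ is lax symmetric monoidal. It preserves the unit. Both sides of the structure map $uX\otimes uY\to u(X\otimes Y)$ preserve colimits in each variable, so we need only consider $X=\Box^P$ and $Y=\Box^Q$. By Lemma \ref{nominal-product}, the source at $S$ is then the set of pairs $f\colon\Box^S\to\Box^P$, $g\colon\Box^S\to\Box^Q$ with $\dep f\cap\dep g=\varnothing$. The structure map commutes with the projections to the two factors, so it sends this pair to $(f,g)$. It is bijective by Lemma \ref{disjoint}.

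For cubical sets $X$ and $Y$, Lemmas \ref{split} and \ref{nominal-product} now show that the Day convolution is discrete and has the stated description. It agrees with its $\pi_0$, which is the geometric product.
\end{proof}

\subsection{Free algebras}

By Proposition \ref{u-monoidal}, the ordinary category $\Alg_O(\cSet)$ of \emph{strict algebras} is the full subcategory of discrete objects of $\Alg_O(\cSpc)$. By (A2) it is reflective, with reflector $\pi_0$. In particular, the strict free algebra on $X$ is $\pi_0\F X$. Also by (A2), the functors $u$ and $|-|$ induce colimit-preserving functors on algebras which commute with $\F$.

\begin{lem}\label{free-discrete}
If $C$ is positive, then the free algebra $\F C\in\Alg_O(\Spc^\I)$ is discrete and nominal.
\end{lem}

\begin{proof}
The entries of a tuple in $C^{\otimes n}(S)$ have non-empty, pairwise disjoint supports, so they are distinct. Hence $\Sigma_n$ acts freely on $O(n)\times C^{\otimes n}(S)$, and the homotopy orbits in (A1) are ordinary orbits. Equivariant injections induce injections on orbits, and all members of an orbit have the same support. Thus $\F C$ is nominal.
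\end{proof}

\section{The realization functor}\label{sec-realization}

We next establish the facts about realization that we need. The arguments apply uniformly, with or without connections.

\subsection{The nerve is fully faithful}

\begin{lem}\label{lattice}
Let $\T=\Cat$. For a finite lattice $P$, the counit $|NP|\to P$ is an equivalence.
\end{lem}

\begin{proof}
The presheaf $NP$ is discrete, and its $S$-cubes are the monotone maps $[1]^S\to P$. Put $\mathcal E=|NP|$. By Lemma \ref{objects}, it suffices to compute $\Map_{\mathcal E}(a,b)$ for $a,b\in P$. This space is empty unless $a\le b$, because $\mathcal E$ maps to $P$. Suppose that $a\le b$. The space is then non-empty, since $NP$ has an edge from $a$ to $b$.

A monotone map $P\times[1]\to P$ gives a map
\[
NP\otimes\Box^1\longrightarrow NP\times N[1]\longrightarrow NP,
\]
and hence a natural transformation between endofunctors of $\mathcal E$. Let $G$ be the endofunctor induced by $x\mapsto a\vee x$. The inequalities $x\le a\vee x\ge a$ give natural transformations
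\[
\eta\colon\id\Rightarrow G,\qquad\theta\colon\mathrm{const}_a\Rightarrow G.
\]
The components $\eta_a$, $\eta_b$ and $\theta_a$ come from constant edges, so they are equivalences. Naturality of $\eta$ shows that
\[
G\colon\Map_{\mathcal E}(a,b)\to\Map_{\mathcal E}(Ga,Gb)
\]
is an equivalence. Naturality of $\theta$ shows that the same map is homotopic to the constant map at $\theta_b\theta_a^{-1}$. Thus $\Map_{\mathcal E}(a,b)$ is contractible.
\end{proof}

\begin{prop}\label{counit}
For every $\C\in\T$, the counit $|N\C|\to\C$ is an equivalence.
\end{prop}

\begin{proof}
If $\T=\Spc$, then $N\C$ is a constant presheaf and $|-|$ is the colimit functor. The claim holds because $\Box$ has a terminal object.

Let $\T=\Cat$. Let $\mathbb L\subseteq\Cat$ be the full subcategory of finite lattices, and let $j\colon\Box\to\mathbb L$ be the inclusion. Write $|-|'\dashv N'$ for the realization and nerve associated with $\mathbb L$. Our counit factors as
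\[
|j_!j^*N'\C|'\longrightarrow|N'\C|'\longrightarrow\C.
\]
The simplex category is dense in $\Cat$ \cite{Rez,JT}, so the larger full subcategory $\mathbb L$ is dense as well \cite[Prop.~4.3.2.8]{HTT}. The second map is therefore an equivalence. The first is a component of a transformation $|j_!j^*Y|'\to|Y|'$ between colimit-preserving functors of a presheaf $Y$ on $\mathbb L$. This transformation is an equivalence on representables by Lemma \ref{lattice}, and hence on all $Y$.
\end{proof}

\subsection{A lifting criterion}

\begin{lem}\label{trivial-fibration}
A map $p\colon X\to Y$ in $\cSet$ with the right lifting property against all monomorphisms is a weak equivalence.
\end{lem}

\begin{proof}
There is a cubical set $J$ with two distinct vertices and with $|J|$ terminal. For $\T=\Spc$, take $J=\Box^1$. For $\T=\Cat$, take the pushout
\[
J=N[3]\sqcup_{N[1]\sqcup N[1]}(\Box^0\sqcup\Box^0)
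\]
which collapses the edges $02$ and $13$. This is a pushout along a monomorphism. By Lemma \ref{lattice}, $|J|$ is the corresponding pushout $[3]\sqcup_{[1]\sqcup[1]}([0]\sqcup[0])$ in $\Cat$. That is terminal, by a standard form of the completeness condition of \cite{Rez}.

Choose a section $s$ of $p$. The map $X\sqcup X\to X\otimes J$ given by the two vertices is a monomorphism by Proposition \ref{u-monoidal}. Lifting against it gives a map $X\otimes J\to X$ which restricts to $sp$ and $\id$. Since the projection $|X\otimes J|\simeq|X|\times|J|\to|X|$ is an equivalence, $|s|$ is inverse to $|p|$.
\end{proof}

\begin{lem}\label{factor}
Let $X\in\cSet$. Every map $X\to Z$ in $\cSpc$ factors as a monomorphism $X\to Y$ in $\cSet$ followed by a weak equivalence $Y\to Z$.
\end{lem}

\begin{proof}
The injective model structure on simplicial presheaves on $\Box$ presents $\cSpc$, and all its objects are cofibrant. Represent $Z$ by a fibrant object $Z_\bullet$, viewed as a simplicial object of $\cSet$. Then $Z\simeq\colim_{\Delta^\op}Z_k$ in $\cSpc$, and the given map is represented by a map $X\to Z_0$.

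For a monomorphism $K\to L$ in $\cSet$ and a vertex of $\Delta^k$, the inclusion
\[
(L\times\Delta^0)\cup(K\times\Delta^k)\longrightarrow L\times\Delta^k
\]
is a trivial cofibration of simplicial presheaves. Hence each vertex map $Z_k\to Z_0$ has the right lifting property against monomorphisms, and is a weak equivalence by Lemma \ref{trivial-fibration}. By two-out-of-three, all structure maps of $Z_\bullet$ are weak equivalences. As $\Delta^\op$ is weakly contractible, $|Z_0|\to\colim_k|Z_k|\simeq|Z|$ is an equivalence.

Finally, use the small object argument to factor $X\to Z_0$ as a monomorphism followed by a map with the right lifting property against monomorphisms, and apply Lemma \ref{trivial-fibration} again.
\end{proof}

In an $\infty$-category, lifting properties are understood as in \cite[\S1.4]{DAGX}: each commutative square has a diagonal filler, not necessarily unique. The maps with the left lifting property against a fixed map are closed under pushouts and transfinite composition. In a presentable $\infty$-category, the small object argument factors any map as a transfinite composite of pushouts of maps from a given set, followed by a map with the right lifting property against that set.

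\begin{prop}\label{criterion}
Let $X\in\cSet$, and let $p\colon X\to Z$ be a map in $\cSpc$. Suppose that $X(\varnothing)\to\pi_0Z(\varnothing)$ is surjective and that $p$ has the right lifting property against $I_+$. Then $p$ is a weak equivalence.
\end{prop}

\begin{proof}
The hypotheses say that $p$ has the right lifting property against $I$. The colimits in Lemma \ref{cells} are preserved by the inclusion $\cSet\subseteq\cSpc$, so $p$ lifts against all monomorphisms of cubical sets. Write $p\simeq qm$ as in Lemma \ref{factor}. Lifting against $m$ gives $r$ with $rm=\id$ and $pr\simeq q$. Then $|r||q|^{-1}$ is a two-sided inverse of $|p|$.
\end{proof}

\section{Rectification}\label{sec-rectification}

\begin{Def}
A strict $O$-algebra $M$ is \emph{reduced} if the map $O(0)\to M(\varnothing)$ is bijective. An object $c$ of a commutative algebra $\C\in\CAlg(\T)$ is \emph{strict} if there is a map $\NN\to\C$ in $\CAlg(\T)$ sending $1$ to an object equivalent to $c$.
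\end{Def}

We consider two cases. Each specifies a category $\mathsf A$ of strict algebras, a set of \emph{cells}, and a full subcategory $\D\subseteq\Alg_O(\T)$.
\begin{enumerate}
\item[(R)] The operad $O$ is arbitrary, $\mathsf A$ consists of the reduced algebras, and the set of cells is $I_+$. The subcategory $\D$ consists of the algebras $\C$ for which $O(0)\to\C$ is essentially surjective.
\item[(C)] The operad $O$ is the commutative operad, $\mathsf A$ consists of all commutative monoids in $\cSet$, and the set of cells is $I$. The subcategory $\D$ consists of the algebras in which every object is strict.
\end{enumerate}
Let $W$ be the class of weak equivalences in $\mathsf A$. The main result of this section is the following.

\begin{thm}\label{rectification}
In both cases, realization induces an equivalence of $\infty$-categories $\mathsf A[W^{-1}]\simeq\D$.
\end{thm}

Realization does take values in $\D$. In case (R) this is Lemma \ref{objects}. In case (C), the free strict commutative monoid on $\Box^0$ is the constant cubical set $\NN$, whose realization is the discrete monoid $\NN$. Each vertex of $M$ thus determines a strict object of $|M|$, and Lemma \ref{objects} applies again.

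\subsection{Cell attachments}

Given a monomorphism $K\to L$, a strict algebra $M$, and a map $K\to M$, the \emph{strict attachment} of $L$ to $M$ is the pushout of
\[
M\longleftarrow\pi_0\F K\longrightarrow\pi_0\F L
\]
in $\Alg_O(\cSet)$. The \emph{coherent attachment} is $M\sqcup_{\F K}\F L$, formed in $\Alg_O(\cSpc)$. The former is $\pi_0$ of the latter.

A \emph{relative cell complex} is a transfinite composite of strict attachments of cells. An algebra is \emph{cellular} if the map to it from the initial algebra is a relative cell complex. The initial algebra, strict or coherent, is the constant cubical set $O(0)$. Evaluation at $\varnothing$ is a symmetric monoidal left adjoint $\cSet\to\mathsf{Set}$, so attachments along wide monomorphisms do not change the vertices. In particular, cellular algebras in case (R) are reduced.

The following is the key step.

\begin{prop}\label{attachment}
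Let $M$ be cellular in case \textup{(R)}, or arbitrary in case \textup{(C)}. For every wide monomorphism $K\to L$ and every map $K\to M$, the coherent attachment is discrete. It therefore agrees with the strict attachment.
\end{prop}

\begin{proof}
Write $uL=uK\sqcup C$ with $C$ positive, by Lemma \ref{split}. Since $u$ preserves colimits of algebras and commutes with $\F$, we have
\begin{equation}\label{key}
u\bigl(M\sqcup_{\F K}\F L\bigr)\simeq uM\sqcup_{\F uK}\bigl(\F uK\sqcup\F C\bigr)\simeq uM\sqcup\F C
\end{equation}
in $\Alg_O(\Spc^\I)$.

In case (C), the right side is $uM\otimes\F C$ by (A3). Both factors are nominal, by Lemmas \ref{split} and \ref{free-discrete}. It is discrete by Lemma \ref{nominal-product}.

In case (R), choose a cell presentation $(M_\alpha)$ of $M$. Let $C_\alpha$ be the coproduct of the positive functors supplied by Lemma \ref{split} for the cells attached before stage $\alpha$. We claim that the induced map $\F C_\alpha\to uM_\alpha$ is an equivalence. This is clear for $\alpha=0$, and it passes to limit ordinals because filtered colimits are computed on underlying objects. If it holds for $\alpha$, then \eqref{key} identifies the image under $u$ of the next coherent attachment with $\F C_{\alpha+1}$. This is discrete by Lemma \ref{free-discrete}, so that attachment is $M_{\alpha+1}$, and the claim follows.

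Thus $uM\simeq\F C'$ for a positive $C'$. The right side of \eqref{key} is then $\F(C'\sqcup C)$, which is discrete by Lemma \ref{free-discrete}.
\end{proof}

\begin{cor}\label{pushouts}
Let $M\to M'$ be a relative cell complex, and let $M\to M''$ be a map of strict algebras. In case \textup{(R)}, assume that $M$ and $M''$ are cellular. Then the strict pushout $M'\sqcup_MM''$ is also a pushout in $\Alg_O(\cSpc)$. In particular, realization sends it to a pushout in $\Alg_O(\T)$.
\end{cor}

\begin{proof}
By passing to filtered colimits, it suffices to treat a single cell. For a cell $K\to L$ in $I_+$, Proposition \ref{attachment} shows that $M\to M'$ and $M''\to M'\sqcup_MM''$ are both pushouts of $\F K\to\F L$ in $\Alg_O(\cSpc)$. The claim follows by pasting pushouts.

The remaining cell is $\varnothing\to\Box^0$ in case (C). Its strict attachment to $M$ is $M\otimes\NN$. By (A3) and Proposition \ref{u-monoidal}, this is the coproduct of $M$ and $\NN$ in $\CAlg(\cSpc)$. The same holds for $M''$, and we conclude in the same way.
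\end{proof}

\subsection{Approximation}

\begin{prop}\label{approximation}
Let $M$ be cellular, let $\C\in\D$, and let $f\colon|M|\to\C$ be a map of algebras. There are a relative cell complex $M\to M'$ and an equivalence of algebras $|M'|\to\C$ extending $f$.
\end{prop}

\begin{proof}
Transpose $f$ to a map $M\to N\C$ in $\Alg_O(\cSpc)$. The space $(N\C)(\varnothing)$ is the core of $\C$. We first arrange that the vertices of $M$ meet all its components. In case (R), this already holds. In case (C), choose for each equivalence class of objects a map $\NN\to\C$ sending $1$ into that class, and transpose it to $\NN\to N\C$. Attach one vertex to $M$ for each class. These attachments are coproducts with $\NN$ in $\CAlg(\cSpc)$, so the chosen maps extend $M\to N\C$ over them.

Now apply the small object argument in $\Alg_O(\cSpc)$ to the maps $\F K\to\F L$ with $K\to L$ in $I_+$. We obtain a factorization
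\[
M\longrightarrow M'\longrightarrow N\C.
\]
By Proposition \ref{attachment} and transfinite induction, every stage of the first map is discrete, and $M\to M'$ is a relative cell complex. The underlying map of $M'\to N\C$ satisfies the hypotheses of Proposition \ref{criterion}. Together with Proposition \ref{counit}, this shows that $|M'|\to|N\C|\to\C$ is an equivalence.
\end{proof}

The rest of the proof is a form of the approximation theorem for cofibration categories; compare \cite[\S7.6]{Cis19}. We include the argument.

\begin{proof}[Proof of Theorem \ref{rectification}]
The ordinary small object argument factors each map of $\mathsf A$, functorially, as a relative cell complex followed by a map with the right lifting property against the cells. The second map lifts against all of $I$: in case (R), this is because it is bijective on vertices. It is a weak equivalence by Lemmas \ref{cells} and \ref{trivial-fibration}. Functorial cellular replacement therefore identifies $\mathsf A[W^{-1}]$ with $\mathcal L=\mathsf A^c[W^{-1}]$, where $\mathsf A^c$ is the full subcategory of cellular algebras.

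Take the relative cell complexes as cofibrations in $\mathsf A^c$. They are closed under composition and pushout, and every object is cofibrant. We have just constructed the required factorizations, and trivial cofibrations are stable under pushout by Corollary \ref{pushouts}. So $\mathsf A^c$ is a cofibration category. Realization preserves its initial object and its pushouts along cofibrations. By the dual of \cite[Prop.~7.5.6]{Cis19}, the localization $\mathcal L$ has finite colimits, and the induced functor
\[
\Phi\colon\mathcal L\longrightarrow\Alg_O(\T)
\]
preserves them. Every morphism of the homotopy category of $\mathcal L$ has the form $w^{-1}g$ with $g$ in $\mathsf A^c$ and $w\in W$ \cite[Thm.~1]{Bro}. Hence $\Phi$ is conservative. Applying Proposition \ref{approximation} to the initial algebra shows that the essential image of $\Phi$ is $\D$.

We claim that $\Phi$ lifts retractions. Let $s\colon y\to p$ be a morphism of $\mathcal L$, and let $r\colon\Phi p\to\Phi y$ be a map under $\Phi y$. By Proposition \ref{approximation}, $r$ factors as $\Phi t$ followed by an equivalence $\Phi z\to\Phi y$, for some $t\colon p\to z$. Then $\Phi(ts)$ is an equivalence, and hence so is $ts$. Thus $z$ is initial in $\mathcal L_{y/}$ and $\Phi z$ is initial under $\Phi y$. It follows that $r$ is homotopic under $\Phi y$ to the image of the retraction $(ts)^{-1}t$ of $s$.

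Finally, let $x,y\in\mathcal L$, let $n\ge0$, and let $g\colon S^{n-1}\to\Map(x,y)$ be a map, where $S^{-1}=\varnothing$. Form the pushout $p$ of
\[
x\longleftarrow S^{n-1}\cdot x\longrightarrow y,
\]
where the dot denotes the tensor with a finite space. Retractions of $y\to p$ are the same as extensions of $g$ over the disk. Since $\Phi$ preserves finite colimits, the same holds after applying $\Phi$. By the claim, every extension of $\Phi g$ over the disk lifts, up to homotopy relative to the boundary, to an extension of $g$. As this holds for all $n$ and $g$, the map $\Map(x,y)\to\Map(\Phi x,\Phi y)$ is an equivalence.
\end{proof}

\section{Commutative monoids}\label{sec-monoids}

From now on, $O$ is the commutative operad. We write $\Sym X=\pi_0\F X$ for the free strict commutative monoid. A commutative monoid is reduced exactly when it has one vertex.

\subsection{Model structures}

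\begin{thm}\label{model}
The category of commutative monoids in $\cSet$ has a left proper combinatorial model structure with the underlying weak equivalences, whose cofibrations are generated by $\Sym(I)$. The category of reduced commutative monoids has a left proper combinatorial model structure with the same weak equivalences, whose cofibrations are the retracts of relative cell complexes with cells in $I_+$.

If $A$ contains a connection, the underlying cubical set of a fibrant object in either model structure is a cubical quasicategory when $\T=\Cat$, and a cubical Kan complex when $\T=\Spc$.
\end{thm}

\begin{proof}
We use Smith's theorem \cite[Thm.~1.7 and Prop.~1.15]{Bek}. It provides a combinatorial model structure on a locally presentable category, given a set of generating cofibrations and a class $W$, under the following conditions:
\begin{enumerate}
\item $W$ satisfies two-out-of-three, is closed under retracts, and is an accessible, accessibly embedded subcategory of the arrow category;
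\item maps with the right lifting property against the generating cofibrations lie in $W$;
\item the cofibrations in $W$ are closed under pushout and transfinite composition.
\end{enumerate}

Realization is a functor between presentable $\infty$-categories which preserves filtered colimits of commutative monoids. This gives (1), by \cite[Prop.~5.4.6.6]{HTT}, and also closure of $W$ under transfinite composition. Condition (2) follows from Lemmas \ref{cells} and \ref{trivial-fibration}. By case (C) of Corollary \ref{pushouts} and closure of pushout squares under retracts, realization preserves all pushouts along cofibrations. This gives (3) and left properness.

The vertex functor on commutative monoids preserves limits and colimits, and the trivial monoid is a zero object. The reduced monoids therefore form a locally presentable, reflective subcategory closed under colimits. As generating cofibrations, take the reflections of the maps in $\Sym(I_+)$. Their pushouts are the strict attachments of cells in $I_+$. Maps of reduced monoids are bijective on vertices, so the same verification applies.

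For the last assertion, let $K\to L$ be a wide monomorphism and a weak equivalence. By Lemma \ref{cells} and Proposition \ref{attachment}, its strict attachment along any map $K\to M$ is a trivial cofibration $M\to M'$. If $M$ is fibrant, this map has a retraction, so $K\to M$ extends over $L$. By Proposition \ref{agreement} and \cite[Cor.~3.7 and Prop.~4.11]{Doh24}, this applies to the inner open box inclusions when $\T=\Cat$, and to the open box inclusions of dimension at least $2$ when $\T=\Spc$. Open boxes of dimension $1$ are filled by constant edges.
\end{proof}

Theorem \ref{rectification} identifies the $\infty$-categories presented by these model structures. In the reduced case, they are familiar ones.

\begin{cor}\label{spectra}
With the cubical Joyal weak equivalences, reduced commutative monoids present the $\infty$-category of all $E_\infty$-spaces, by sending $M$ to the endomorphism space of the unit of $|M|$. With the Grothendieck weak equivalences, they present the $\infty$-category of connective spectra, with $M$ corresponding to $E$ when $|M|\simeq\Omega^\infty\Sigma E$ as $E_\infty$-spaces.
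\end{cor}

\begin{proof}
Apply case (R) of Theorem \ref{rectification}. For $\T=\Cat$, we obtain the symmetric monoidal $\infty$-categories in which every object is equivalent to the unit. Pointed $\infty$-categories with one equivalence class of objects are equivalent to $E_1$-spaces by taking endomorphisms \cite[\S6.3]{GH}. Passing to commutative monoid objects and using additivity \cite[\S5.1.2]{HA} gives the first claim.

For $\T=\Spc$, we obtain the connected $E_\infty$-spaces. The recognition principle \cite[\S5.2.6]{HA} identifies these with suspensions of connective spectra.
\end{proof}

\begin{examples}
We illustrate the condition on objects in case (C).
\begin{itemize}
\item For a connective spectrum $E$, maps $\NN\to\Omega^\infty E$ correspond to maps $H\mathbb Z\to E$. So $\Omega^\infty E$ is the realization of a commutative monoid exactly when $[H\mathbb Z,E]\to\pi_0E$ is surjective. This holds for all connected infinite loop spaces, including $BO$, $BU$, and $BGL(R)^+$ for any ring $R$.
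\item If $c$ is strict, then the symmetry of $c\otimes c$ is homotopic to the identity. The groupoid of finite sets under disjoint union is therefore not the realization of a commutative monoid. Its delooping is, as we shall see explicitly below.
\end{itemize}
\end{examples}

\begin{rmk}\label{not-transferred}
The model structure on all commutative monoids is not transferred from $\cSet$. For instance, let $\T=\Spc$. The monoid $\Sym\Box^1$ is obtained from $\NN^2$ by attaching $\partial\Box^1\to\Box^1$. By Proposition \ref{attachment}, its realization is the pushout $\NN\sqcup_{\F(*)}\NN$ of $E_\infty$-spaces. The associated spectrum is the pushout of $H\mathbb Z\leftarrow\mathbb S\to H\mathbb Z$, which has $\pi_2=\mathbb Z/2$. Thus $\Sym$ does not send the trivial cofibration $\Box^0\to\Box^1$ to a weak equivalence.
\end{rmk}

\subsection{Infinite symmetric products}

Let $X$ be a cubical set with one vertex. Its \emph{infinite symmetric product} $\SP(X)$ is the commutative monoid freely generated by $X$ with that vertex as unit. Equivalently, it is the strict attachment of $\Box^0\to X$ to the trivial monoid.

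By \eqref{key} and Lemma \ref{free-discrete}, an $S$-cube of $\SP(X)$ is a finite set of non-constant $S$-cubes of $X$ with pairwise disjoint supports. The product is union. Structure maps act on each element, and elements which become constant are discarded.

\begin{thm}\label{dold-thom}
The realization $|\SP(X)|$ is the free commutative algebra in $\T$ on the pointed object $|X|$. For $\T=\Spc$, there is a natural equivalence of $E_\infty$-spaces
\[
|\SP(X)|\simeq\Omega^\infty\Sigma^\infty|X|.
\]
In particular, the homotopy groups of $\SP(X)$ are the stable homotopy groups of $X$.
\end{thm}

\begin{proof}
The inclusion $\Box^0\to X$ is wide. By Proposition \ref{attachment},
\[
|\SP(X)|\simeq *\sqcup_{\F(*)}\F|X|,
\]
which is the first claim. For $\T=\Spc$, this $E_\infty$-space is connected by Lemma \ref{objects}, and hence grouplike. It is therefore also the free grouplike $E_\infty$-space on the pointed space $|X|$. By the recognition principle, that is $\Omega^\infty\Sigma^\infty|X|$.
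\end{proof}

\begin{examples}
Let $X=\Box^1/\partial\Box^1$.
\begin{itemize}
\item For $A=\{\Sigma\}$, the $S$-cubes of $\SP(X)$ are just the subsets of $S$. Both faces in direction $s$ delete $s$, and the product is disjoint union. This cubical set has one non-degenerate cube in each dimension, and its $k$th homotopy group is the $(k-1)$st stable homotopy group of spheres.
\item For $\T=\Cat$, the realization $|X|$ is freely generated by one endomorphism. Hence $|\SP(X)|$ is the one-object $\infty$-category whose endomorphism space is $\coprod_nB\Sigma_n$. Inverting its morphisms gives $\Omega^\infty\Sigma^\infty S^1$, so this case of Theorem \ref{dold-thom} is a form of the Barratt--Priddy--Quillen theorem \cite{BP}.
\end{itemize}
\end{examples}

\begin{rmk}
Suppose $\rho\notin A$. Triangulation $T\colon\cSet\to\mathsf{sSet}$ is symmetric monoidal and preserves colimits, so $T\SP(X)$ is the classical infinite symmetric product of $TX$. For $X=\Box^1/\partial\Box^1$, it sends $X\to\SP(X)$ to the inclusion of $\Delta^1/\partial\Delta^1$ in the nerve of the monoid $\NN$, which is a categorical equivalence. By the preceding examples, $X\to\SP(X)$ is not a weak equivalence in either sense. So for these cube categories triangulation does not create the weak equivalences; compare the question in \cite[Rmk.~4.14]{Doh24}.
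\end{rmk}

\subsection{Diagonals}

We close by showing that the assumption $\delta\notin A$ cannot be dropped.

\begin{prop}\label{diagonals}
Suppose that $\Sigma,\delta\in A$ and $\T=\Spc$. If $M$ is a commutative monoid in $(\cSet_A,\otimes)$ with $|M|$ connected, then $|M|$ is a product of Eilenberg--Mac Lane spaces.
\end{prop}

\begin{proof}
In this case the geometric product is the cartesian product \cite[Prop.~5.6]{Doh24}, and $\Box_A$ has finite products. Hence $\Box_A^\op$ is sifted, and $|-|$ preserves finite products \cite[\S5.5.8]{HTT}. It follows that $|M|$ underlies a product-preserving functor from the Lawvere theory of commutative monoids to $\Spc$. By \cite{Bad}, it is equivalent to a simplicial commutative monoid. A connected simplicial commutative monoid is a product of Eilenberg--Mac Lane spaces \cite{DT}.
\end{proof}

For example, $\Omega^\infty\Sigma^\infty S^2$ is not such a product, since composing the generator of its $\pi_2$ with the Hopf map gives a non-zero element of $\pi_3$. Among the symmetric cube categories $\Box_A$, the conclusion of Corollary \ref{spectra} about connective spectra therefore holds exactly for those without diagonals.

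\begin{thebibliography}{MMSS01}

\bibitem[Ara26]{Ara} K.~Arakawa, \emph{On the equivalence of two approaches to multiplicative homotopy theories}, arXiv:2603.23018.

\bibitem[Bad02]{Bad} B.~Badzioch, \emph{Algebraic theories in homotopy theory}, Ann. of Math. \textbf{155} (2002).

\bibitem[BP72]{BP} M.~Barratt and S.~Priddy, \emph{On the homology of non-connected monoids and their associated groups}, Comment. Math. Helv. \textbf{47} (1972).

\bibitem[Bek00]{Bek} T.~Beke, \emph{Sheafifiable homotopy model categories}, Math. Proc. Cambridge Philos. Soc. \textbf{129} (2000).

\bibitem[Bro73]{Bro} K.~S. Brown, \emph{Abstract homotopy theory and generalized sheaf cohomology}, Trans. Amer. Math. Soc. \textbf{186} (1973).

\bibitem[Car22]{Car} S.~Carmeli, \emph{On the strict Picard spectrum of commutative ring spectra}, arXiv:2208.03073.

\bibitem[Cis06]{Cis06} D.-C. Cisinski, \emph{Les pr\'efaisceaux comme mod\`eles des types d'homotopie}, Ast\'erisque \textbf{308} (2006).

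\bibitem[Cis19]{Cis19} D.-C. Cisinski, \emph{Higher categories and homotopical algebra}, Cambridge University Press, 2019.

\bibitem[Doh22]{Doh22} B.~Doherty, \emph{Cubical models of higher categories without connections}, arXiv:2207.03636.

\bibitem[Doh24]{Doh24} B.~Doherty, \emph{Symmetry in the cubical Joyal model structure}, arXiv:2409.13842.

\bibitem[DKLS20]{DKLS} B.~Doherty, K.~Kapulkin, Z.~Lindsey, and C.~Sattler, \emph{Cubical models of $(\infty,1)$-categories}, arXiv:2005.04853.

\bibitem[DT58]{DT} A.~Dold and R.~Thom, \emph{Quasifaserungen und unendliche symmetrische Produkte}, Ann. of Math. \textbf{67} (1958).

\bibitem[GH15]{GH} D.~Gepner and R.~Haugseng, \emph{Enriched $\infty$-categories via non-symmetric $\infty$-operads}, Adv. Math. \textbf{279} (2015).

\bibitem[Isa09]{Isa} S.~B. Isaacson, \emph{Symmetric cubical sets}, arXiv:0910.4948.

\bibitem[JT07]{JT} A.~Joyal and M.~Tierney, \emph{Quasi-categories vs Segal spaces}, Contemp. Math. \textbf{431} (2007).

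\bibitem[KS14]{KS} D.~Kodjabachev and S.~Sagave, \emph{Strictly commutative models for $E_\infty$ quasi-categories}, arXiv:1408.0116.

\bibitem[Len20]{Len} T.~Lenz, \emph{Parsummable categories as a strictification of symmetric monoidal categories}, arXiv:2006.15068.

\bibitem[Lur09]{HTT} J.~Lurie, \emph{Higher topos theory}, Princeton University Press, 2009.

\bibitem[Lur11]{DAGX} J.~Lurie, \emph{Derived algebraic geometry X: Formal moduli problems}, 2011.

\bibitem[Lur17]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[MMSS01]{MMSS} M.~Mandell, J.~P. May, S.~Schwede, and B.~Shipley, \emph{Model categories of diagram spectra}, Proc. London Math. Soc. \textbf{82} (2001).

\bibitem[PS18]{PS} D.~Pavlov and J.~Scholbach, \emph{Admissibility and rectification of colored symmetric operads}, J. Topol. \textbf{11} (2018).

\bibitem[Pit15]{Pit} A.~M. Pitts, \emph{Nominal presentation of cubical sets models of type theory}, TYPES 2014, LIPIcs, 2015.

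\bibitem[Rez01]{Rez} C.~Rezk, \emph{A model for the homotopy theory of homotopy theory}, Trans. Amer. Math. Soc. \textbf{353} (2001).

\bibitem[Ric13]{Ric} B.~Richter, \emph{On the homology and homotopy of commutative shuffle algebras}, arXiv:1310.2831.

\bibitem[SS12]{SS12} S.~Sagave and C.~Schlichtkrull, \emph{Diagram spaces and symmetric spectra}, Adv. Math. \textbf{231} (2012).

\bibitem[SS21]{SS21} S.~Sagave and S.~Schwede, \emph{Homotopy invariance of convolution products}, Int. Math. Res. Not. (2021), no.~8, 6246--6292.

\bibitem[Whi17]{Whi} D.~White, \emph{Model structures on commutative monoids in general model categories}, J. Pure Appl. Algebra \textbf{221} (2017).

\end{thebibliography}

\end{document}
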